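# Small Rational Representations of Quadratic Forms and Small Zeros of Hermitian Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a quadratic form in $n$ variables over a number field represents a second form rationally, and that both have integral coefficients of size at most $H$. We show that some representing matrix has height $O(H^{(n+1)/2})$. Over $\mathbb Q$ this exponent is best possible whenever the second form has between $2$ and $n$ variables, so it is the optimal exponent in a search bound for rational equivalence. We also prove Cassels' bound, with its original exponent, for hermitian and skew-hermitian forms over any division algebra with involution of finite dimension over $\mathbb Q$. This settles a question of Chan and Fukshansky.

## §1. Introduction and notation

Let $A$ and $B$ be symmetric matrices of orders $n$ and $m$ whose entries are integers of a number field $K$, of size at most $H$. We consider the equation
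$$X^tAX=B \tag{1.1}$$
in an $n\times m$ matrix $X$ over $K$. For $m=n$ and nonsingular matrices it expresses the rational equivalence of two quadratic forms. The Hasse–Minkowski theorem decides whether (1.1) is solvable. Our problem is to find the best search bound in the sense of Masser [8], that is, the best bound for the smallest solution.

Cassels [1] proved that an isotropic form over $\mathbb Q$ has a nontrivial zero of size $\ll H^{(n-1)/2}$. Masser [7] obtained the bound $H^{(n+1)/2}$ for rational zeros of quadratic polynomials, and Fukshansky [5] extended it to number fields. These results cover $m=1$. For larger $m$, (1.1) is a system of $m(m+1)/2$ quadratic equations in $mn$ unknowns. It can be solved one column at a time, but a direct iteration multiplies the exponent at every column. Chan, Gao and Li [4] gave explicit search bounds for rational equivalences whose denominators avoid prescribed primes. For integral equivalence in at least three variables, Li and Margulis [6] proved polynomial bounds. To our knowledge, the optimal exponent for (1.1) has not been determined for any $m\ge2$. We show that Masser's exponent suffices for the whole system.

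The first step of our argument works equally well for hermitian forms over division algebras. Hermitian forms over number fields were treated by Raghavan [9]. For a hermitian form on an $L$-dimensional space over a definite quaternion algebra, Chan and Fukshansky [3] found a zero with exponent $(4L-1)/2$ on the height of the form. They also found a basis of zeros with exponent $4L-1$ for products of two heights, and left open whether these bounds are optimal. We show that the correct exponents are $(L-1)/2$ and $L-1$.

We use the following notation. Let $D$ be a division algebra of finite dimension $d$ over $\mathbb Q$, with an involution $a\mapsto a^*$, and let $O$ be an order with $O^*=O$. Subspaces of $D^N$ are right subspaces, and $Z_{\mathbb R}=Z\otimes_{\mathbb Q}\mathbb R$. Fix a Euclidean norm $|\ |$ on $D_{\mathbb R}$, called the *size*, and give $D_{\mathbb R}^N$ the orthogonal sum norm. When $D=K$ with the trivial involution, we take $O=O_K$ and
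$$|a|^2=\sum_{v\mid\infty}|a|_v^2 ,$$
where $|\ |_v$ is the ordinary absolute value of $K_v=\mathbb R$ or $\mathbb C$. We put $d_v=[K_v:\mathbb R]$. Implied constants depend only on these data and on the numbers of variables.

The *height* of a subspace $Z\subseteq D^N$ is
$$\mathcal H(Z)=\det(Z\cap O^N)^{1/d},\qquad \mathcal H(0)=1 .$$
If $R\subseteq Z$, the image of $Z\cap O^N$ in $(Z/R)_{\mathbb R}$, with the quotient norm, has determinant $(\mathcal H(Z)/\mathcal H(R))^d$.

Let $r=\dim Z/R$. Choose $\mathbf b_1,\dots,\mathbf b_r\in Z\cap O^N$ successively, with $\mathbf b_i$ outside $R+\mathbf b_1D+\dots+\mathbf b_{i-1}D$ and at the least possible distance $\mu_i$ from $R_{\mathbb R}$. We call $\mu_1\le\dots\le\mu_r$ the *minima* of $Z/R$. They satisfy
$$\mathcal H(R)\mu_1\cdots\mu_r\ll\mathcal H(Z),\qquad \mathcal H(R+\mathbf b_1D+\dots+\mathbf b_pD)\ll\mathcal H(R)\mu_1\cdots\mu_p . \tag{1.2}$$
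The first bound follows from Minkowski's second theorem, since $\mu_i$ is at most the ordinary successive minimum of index $d(i-1)+1$. The second is Hadamard's inequality for the lattice $\sum \mathbf b_iO$.

Taking $R=0$ shows that $\mathcal H(Z)\gg1$ and that a nonzero $Z$ contains a nonzero integral vector of size $\ll\mathcal H(Z)^{1/\dim Z}$. It also shows that $Z\cap O^N$ has covering radius $\ll\mathcal H(Z)$.

Our main result is the following. Neither matrix is assumed to be nonsingular.

**Theorem 1.1.** *Let $A$ and $B$ be symmetric matrices of orders $n$ and $m$ over $O_K$, with entries of size at most $H$, where $H\ge1$. If (1.1) has a solution over $K$, then it has a solution $X=q^{-1}(x_{ik})$ with $q,x_{ik}\in O_K$, $q\neq0$, and*
$$|q|,\ |x_{ik}|\ \ll\ H^{(n+1)/2}. \tag{1.3}$$
*If $A$ is anisotropic, the exponent can be replaced by $n/2$.*

In particular, the absolute Weil height of $X$ satisfies the same bound.

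Now let $\varepsilon=\pm1$, and let
$$F(\mathbf x,\mathbf y)=\sum_{i,k=1}^N x_i^*f_{ik}y_k,\qquad f_{ki}=\varepsilon f_{ik}^*\in O,\qquad |f_{ik}|\le H,$$
be an $\varepsilon$-hermitian form, again with $H\ge1$. A *zero* of $F$ is a vector $\mathbf x\ne\mathbf 0$ with $F(\mathbf x,\mathbf x)=0$.

**Theorem 1.2.** *Let $Z\subseteq D^N$ have dimension $L$, and let $w\geq1$ be the largest dimension of a totally isotropic subspace of $Z$. Then some totally isotropic $U\subseteq Z$ of dimension $w$ satisfies*
$$\mathcal H(U)\ll H^{(L-w)/2}\,\mathcal H(Z). \tag{1.4}$$
*Hence $F$ has a zero $\mathbf x\in Z\cap O^N$ with*
$$|\mathbf x|\ll H^{(L-w)/(2w)}\,\mathcal H(Z)^{1/w}\ll H^{(L-1)/2}\,\mathcal H(Z). \tag{1.5}$$
*If $F$ is nondegenerate on $Z$, then $Z$ has a basis of zeros $\mathbf x_1,\dots,\mathbf x_L\in O^N$ with*
$$|\mathbf x_1|\,|\mathbf x_i|\ll H^{L-1}\,\mathcal H(Z)^2\qquad(1\le i\le L). \tag{1.6}$$

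For quadratic forms, bounds of this shape are due to Schlickewei [10], Schlickewei and Schmidt [11], and Vaaler [13], [14]. In the setting of [3] the values $F(\mathbf x,\mathbf x)$ are central, and (1.5) can also be extracted from [13] by using the full Witt index of the trace form. In general $F(\mathbf x,\mathbf x)=0$ is a system of quadratic equations, and that reduction is unavailable.

**Theorem 1.3.** (a) *Let $K$ be totally real and $2\le m\le n$. The exponent in (1.3) cannot be lowered, even for nonsingular $A$ and $B$. When $m=n$, neither can the exponent $n/2$ for anisotropic $A$.*

(b) *Suppose that $\varepsilon=1$ and that $\operatorname{Tr}_{D/\mathbb Q}(a^*a)$ is positive definite. Let $1\le w\le L/2$ and $N=L+1$. Then neither exponent in (1.4) can be lowered. For $w=1$ the same is true of (1.5) and (1.6).*

Part (b) includes the definite quaternion algebras of [3].

The graph of a solution of (1.1) is totally isotropic for the form $A\perp-B$. When $A$ is anisotropic, every totally isotropic subspace of dimension $m$ is a graph, so that case of Theorem 1.1 also follows from [10] and [13]. The difficulty lies with isotropic $A$, where a small totally isotropic subspace may contain no graph.

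In §2 we prove Theorem 1.2 by showing that a maximal totally isotropic subspace of least height is well separated from all integral points outside it. In §3 we choose auxiliary points that will turn such a subspace into one containing a graph. In §4 we use them to replace (1.1) by a linear system and prove Theorem 1.1. The examples for Theorem 1.3 are in §5.

## §2. Totally isotropic subspaces of least height

The argument of this section is a version of the descent in [1], [10] and [13]. Over a division algebra the isotropic lines of a hyperbolic plane depend on an additional parameter, which we choose by Dirichlet's theorem. We use throughout that $|F(\mathbf x,\mathbf y)|\ll H|\mathbf x||\mathbf y|$.

**Lemma 2.1.** *Let $U\subseteq D^N$ be totally isotropic, let $\mathbf z\in O^N$ satisfy $F(\mathbf z,U)\ne0$, and let $\delta$ be the distance from $\mathbf z$ to $U_{\mathbb R}$. For every $\theta>0$ there is a totally isotropic subspace $U'\neq U$ of $U+\mathbf zD$ with $\dim U'=\dim U$ and*
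$$\mathcal H(U')\ll\bigl(\theta+Q(\theta)H\delta^2\bigr)\mathcal H(U).$$
*Here $Q(\theta)$ depends only on $\theta$ and the fixed data, and the implied constant does not depend on $\theta$.*

*Proof.* Put $W=U+\mathbf zD$ and $R=\{\mathbf u\in U:F(\mathbf z,\mathbf u)=0\}$. Then $F(R,W)=0$. We work in the plane $W/R$, where the induced form obeys the same estimate as $F$ for the quotient norm.

Let $\mathbf y\in U/R$ satisfy $F(\mathbf z,\mathbf y)=1$. The image of $U\cap O^N$ is $\mathbf y\mathfrak a$, where $\mathfrak a=F(\mathbf z,U\cap O^N)$ has finite index in $O$. Write
$$\mathbf z=\mathbf z_0+\mathbf y\lambda,\qquad \lambda\in D_{\mathbb R},\qquad|\mathbf z_0|=\delta .$$
By Dirichlet's theorem there are an integer $1\le q\le Q(\theta)$ and an element $\kappa\in O$ with $\kappa^*=-\varepsilon\kappa$ such that
$$|q(\lambda-\varepsilon\lambda^*)-\kappa|\le\theta .$$
Define
$$s=qF(\mathbf z,\mathbf z)+\kappa\in O,\qquad \mathbf x=2q\mathbf z-\mathbf ys .$$
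Then
$$F(\mathbf x,\mathbf x)=4q^2F(\mathbf z,\mathbf z)-2q(s+\varepsilon s^*)=0.$$
Let $U'$ be the preimage of $\mathbf xD$ in $W$. It is totally isotropic and different from $U$.

We have $\mathbf x=2q\mathbf z_0+\mathbf y\rho$ with $\rho=2q\lambda-s$. The choice of $\kappa$ gives $|\rho-\varepsilon\rho^*|\le2\theta$. Since $F(\mathbf z_0,\mathbf y)=1$, the equation $F(\mathbf x,\mathbf x)=0$ gives $\rho+\varepsilon\rho^*=-2qF(\mathbf z_0,\mathbf z_0)$. Therefore
$$|\rho|\ll\eta:=\theta+qH\delta^2 .$$

Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of the real linear map $\beta\mapsto\mathbf y\beta$ on $D_{\mathbb R}$. From $\beta=F(\mathbf z_0,\mathbf y\beta)$ we get $\sigma_d\gg(H\delta)^{-1}$. The map $\beta\mapsto\mathbf y\rho\beta$ has $i$-th singular value $\ll\eta\sigma_i$, and the map $\beta\mapsto2q\mathbf z_0\beta$ has norm $\ll q\delta\ll\eta\sigma_d$. Their sum $\beta\mapsto\mathbf x\beta$ therefore has $i$-th singular value $\ll\eta\sigma_i$, and so
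$$\det(\mathbf xO)\ll\eta^d\det(\mathbf yO).$$

The group $\mathfrak b=\{\beta\in O:s\beta\in\mathfrak a\}$ has index at most $[O:\mathfrak a]$ in $O$, and $\mathbf x\mathfrak b$ lies in the image of $U'\cap O^N$. Hence
$$\Bigl(\frac{\mathcal H(U')}{\mathcal H(R)}\Bigr)^d\le\det(\mathbf x\mathfrak b)\ll\eta^d\,[O:\mathfrak a]\det(\mathbf yO)=\eta^d\Bigl(\frac{\mathcal H(U)}{\mathcal H(R)}\Bigr)^d .\qquad\square$$

Only finitely many subspaces have height below a given bound, so the subspace in the next statement exists.

**Proposition 2.2.** *Among the totally isotropic subspaces of $Z$ of largest dimension, let $U$ have least height. Then every $\mathbf z\in Z\cap O^N$ outside $U$ is at distance $\gg H^{-1/2}$ from $U_{\mathbb R}$.*

*Proof.* Let $\delta$ be this distance. Suppose first that $F(\mathbf z,U)=0$. By maximality of $U$, the value $F(\mathbf z,\mathbf z)$ is a nonzero element of $O$. It does not change when $\mathbf z$ is translated by an element of $U_{\mathbb R}$, so $1\ll H\delta^2$.

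If $F(\mathbf z,U)\ne0$, then Lemma 2.1 and the choice of $U$ give $1\ll\theta+Q(\theta)H\delta^2$. Take for $\theta$ a sufficiently small constant. $\square$

*Proof of Theorem 1.2.* Let $U$ be as in Proposition 2.2. All $L-w$ minima of $Z/U$ are $\gg H^{-1/2}$, so (1.2) gives (1.4). A shortest nonzero integral vector of $U$ satisfies (1.5).

Now suppose that $F$ is nondegenerate on $Z$, so that $L\geq2$. Let $\ell\subseteq Z$ be an isotropic line of least height. Let $\mathbf b_1,\dots,\mathbf b_{L-1}$ realize the minima of $Z/\ell$, and let $\mu$ be the last minimum. By (1.2), the subspace $W=\ell+\mathbf b_1D+\dots+\mathbf b_{L-2}D$ satisfies $\mathcal H(W)\mu\ll\mathcal H(Z)$. Since $\mathcal H(\mathbf xD)\ll|\mathbf x|$ for integral $\mathbf x\neq\mathbf 0$, the bound (1.5) applied to $Z$ and to $W$ yields
$$\mathcal H(\ell)\ll H^{(L-1)/2}\mathcal H(Z),\qquad \mathcal H(\ell)\mu\ll H^{(L-2)/2}\mathcal H(Z). \tag{2.1}$$

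By nondegeneracy, $F(\mathbf b_k,\ell)\ne0$ for some $k$. Put $\mathbf z_i=\mathbf b_i$ if $F(\mathbf b_i,\ell)\ne0$, and $\mathbf z_i=\mathbf b_i+\mathbf b_k$ otherwise. These vectors form a basis of $Z/\ell$. Lemma 2.1 with $\theta=1$ gives isotropic lines $\ell_i\ne\ell$ in $\ell+\mathbf z_iD$, and by (2.1) they satisfy
$$\mathcal H(\ell)\mathcal H(\ell_i)\ll(1+H\mu^2)\mathcal H(\ell)^2\ll H^{L-1}\mathcal H(Z)^2 .$$
Shortest nonzero integral vectors of $\ell,\ell_1,\dots,\ell_{L-1}$ form the required basis. $\square$

## §3. Auxiliary points satisfying two independence conditions

In this section and the next we assume the hypotheses of Theorem 1.1. Let
$$V=V_1\oplus V_2=K^n\oplus K^m,\qquad \Lambda=O_K^{n+m},\qquad F=A\perp-B,$$
and let $\pi:V\to V_2$ be the projection. Put $T=H^{1/2}$ and rescale the norm on $V_{\mathbb R}$ to $\|\mathbf x\|=T|\mathbf x|$, so that
$$|F(\mathbf x,\mathbf y)|\ll\|\mathbf x\|\,\|\mathbf y\| .$$
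The space $V_{\mathbb R}$ is the orthogonal sum of the spaces $V_v=V\otimes_KK_v$ for $v\mid\infty$. Orthogonal complements, written with a superscript $\perp$, always refer to the norm and not to $F$.

Let $U$ be as in Proposition 2.2 with $Z=V$, and put
$$I=U\cap V_1,\qquad Y=\pi(U),\qquad j=m-\dim Y,\qquad r=\dim V/U .$$
Thus $j$ measures how far $U$ is from containing a graph. Define
$$\varphi:V\to\operatorname{Hom}(I,K),\quad\varphi(\mathbf x)=F(\mathbf x,\cdot)|_I,\qquad\qquad\psi:V\to V_2/Y,\quad\psi(\mathbf x)=\pi(\mathbf x)+Y .$$
With the dual and quotient norms on the targets, both maps have norm $\ll1$ at every archimedean place. Moreover,
$$\ker\varphi\supseteq U+V_2,\qquad\ker\psi\supseteq U+V_1. \tag{3.1}$$

**Lemma 3.1.** *We have $r\le n$, $\operatorname{rank}\psi=j$ and $\operatorname{rank}\varphi\ge j$.*

*Proof.* Let $V_0\subseteq V_1$ be the radical of $A$. The graph of a solution of (1.1) meets $V_1$ trivially, and its sum with $V_0$ is totally isotropic. Hence $\dim U\ge m+\dim V_0$, and $r\le n$. It also follows that
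$$\dim I=\dim U-\dim Y\ge j+\dim V_0 .$$
The rank of $\varphi$ is $\dim I-\dim(I\cap V_0)$, which is therefore at least $j$. The map $\psi$ is surjective. $\square$

Let $\mathbf b_1,\dots,\mathbf b_r\in\Lambda$ realize the minima of $V/U$, and denote these minima, measured in the norm $\|\ \|$, by $\nu_1,\dots,\nu_r$. Then
$$1\ll\nu_1\le\dots\le\nu_r\ll T,\qquad\mathcal H(U)\,\nu_1\cdots\nu_r\ll T^r. \tag{3.2}$$
The lower bound is Proposition 2.2. The bound on $\nu_r$ holds because the standard basis spans $V$, and the last inequality is (1.2).

Put $S_p=U+K\mathbf b_1+\dots+K\mathbf b_p$. At each archimedean place, the Gram–Schmidt process gives an orthonormal $K_v$-basis $\mathbf f_1,\dots,\mathbf f_r$ of $U_v^\perp$ such that $\mathbf f_{p+1},\dots,\mathbf f_r$ span $S_{p,v}^\perp$. The $\mathbf f_p$-coordinate of $\mathbf b_p$ is nonzero and has absolute value at most $\nu_p$.

Since $O_K$ is a lattice in $K_{\mathbb R}$, we may subtract from $\mathbf b_i$ suitable $O_K$-multiples of $\mathbf b_{i-1},\dots,\mathbf b_1$, in that order, so that
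$$\text{the $\mathbf f_p$-coordinate of $\mathbf b_i$ is $\ll\nu_p$ for $p\le i$, and is $0$ for $p>i$,} \tag{3.3}$$
at all archimedean places simultaneously. This does not change the spaces $S_p$.

Let
$$\rho(p)=\min\{j,\ \dim\varphi(S_p),\ \dim\psi(S_p)\}.$$
This function is nondecreasing, and $\rho(r)=j$ by Lemma 3.1. For $1\le k\le j$, let $p_k$ be the least $p$ with $\rho(p)\ge k$, and put $\lambda_k=\nu_{p_k}$.

We choose $\mathbf z_1,\dots,\mathbf z_j\in\Lambda$ successively so that both families $(\varphi\mathbf z_k)$ and $(\psi\mathbf z_k)$ are linearly independent. At step $k$ we must avoid two proper subspaces of $S_{p_k}$, each containing $U$. Some $\mathbf b_\alpha$ avoids the first and some $\mathbf b_\beta$ avoids the second, with $\alpha,\beta\le p_k$. As in [5, Lemma 2.2], one of $\mathbf b_\alpha$, $\mathbf b_\beta$, $\mathbf b_\alpha+\mathbf b_\beta$ avoids both, and we take it for $\mathbf z_k$. By (3.3),
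$$\mathbf z_k=\mathbf u_k+\boldsymbol\zeta_k,\qquad\mathbf u_k\in U_{\mathbb R},\quad\boldsymbol\zeta_k\in U_{\mathbb R}^\perp,\quad\|\boldsymbol\zeta_k\|\ll\lambda_k . \tag{3.4}$$

Fix an archimedean place. For $\chi\in\{\varphi,\psi\}$, let $\Delta_\chi$ be the norm of $\chi\mathbf z_1\wedge\dots\wedge\chi\mathbf z_j$ at that place. Let $\Delta_\chi^{(k)}$ be the norm of the same product with the $k$-th factor omitted, and set
$$E_\chi=\Delta_\chi+\sum_{k=1}^j\lambda_k\Delta_\chi^{(k)} .$$
Empty products are $1$, so $E_\chi=1$ if $j=0$.

The trivial bound for $E_\varphi E_\psi$ is $(\lambda_1\cdots\lambda_j)^2$, in which $j$ minima occur twice. The next proposition shows that only one repetition is needed.

**Proposition 3.2.** *If $j\ge1$, then at every archimedean place*
$$E_\varphi E_\psi\ll\nu_1\cdots\nu_{r-1}\,\nu_r^2 .$$

*Proof.* We work over $K_v$ and omit the subscript $v$. By (3.1),
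$$(\ker\psi)^\perp\subseteq V_2\subseteq\ker\varphi,\qquad(\ker\varphi)^\perp\subseteq V_1\subseteq\ker\psi .$$
The two spaces on the left are mutually orthogonal and lie in $U^\perp$, so $2j\le r$.

The space $(S_p+\ker\psi)^\perp$ lies in $S_p^\perp\cap\ker\varphi$ and has dimension $\operatorname{rank}\psi-\dim\psi(S_p)$. The same holds with the two maps interchanged. Hence
$$\dim\varphi(S_p^\perp)\le r-p-\bigl(j-\dim\psi(S_p)\bigr),\qquad\dim\psi(S_p^\perp)\le r-p-\bigl(j-\dim\varphi(S_p)\bigr). \tag{3.5}$$

Expand the exterior products that define $E_\varphi$ in the vectors $\varphi\mathbf f_p$, using (3.3). Taking the largest nonzero term, we obtain
$$E_\varphi\ll\nu_{\alpha_1}\cdots\nu_{\alpha_j},\qquad\alpha_k\le p_k,$$
where the vectors $\varphi\mathbf f_{\alpha_k}$ are linearly independent after at most one of them is omitted. (For a term coming from $\lambda_l\Delta_\varphi^{(l)}$, put $\alpha_l=p_l$ and omit that vector.) In the same way $E_\psi\ll\nu_{\beta_1}\cdots\nu_{\beta_j}$, with the corresponding properties.

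For $1\le p<r$, let $a(p)$ and $b(p)$ count the indices $k$ with $\alpha_k>p$ and $\beta_k>p$, respectively. Exactly $j-\rho(p)$ of the $p_k$ exceed $p$, so
$$a(p)\le\min\{j-\rho(p),\ 1+\dim\varphi(S_p^\perp)\},\qquad b(p)\le\min\{j-\rho(p),\ 1+\dim\psi(S_p^\perp)\}.$$
We claim that
$$a(p)+b(p)\le r-p+1. \tag{3.6}$$
If $\rho(p)=j$, the left side is zero. If $\rho(p)=\dim\psi(S_p)$, use the second bound for $a(p)$, the first bound for $b(p)$, and (3.5). The case $\rho(p)=\dim\varphi(S_p)$ is symmetric.

Since $\nu_1\gg1$ and $2j\le r$, it follows from (3.6) that
$$E_\varphi E_\psi\ll\nu_1^{2j}\prod_{p=1}^{r-1}\Bigl(\frac{\nu_{p+1}}{\nu_p}\Bigr)^{a(p)+b(p)}\ll\nu_1^{r+1}\prod_{p=1}^{r-1}\Bigl(\frac{\nu_{p+1}}{\nu_p}\Bigr)^{r-p+1}=\nu_1\cdots\nu_{r-1}\nu_r^2.\qquad\square$$

Put $M=T^{n+1}$ if $j\ge1$, and $M=T^n$ if $j=0$. Lemma 3.1, (3.2) and Proposition 3.2 give, at every archimedean place,
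$$\mathcal H(U)\,E_\varphi E_\psi\ll M. \tag{3.7}$$

## §4. Proof of Theorem 1.1

We will find a solution with $|q|,|x_{ik}|\ll M$. This proves both assertions, because for anisotropic $A$ we have $I=0$, and then $j=0$ by Lemma 3.1.

*Step 1. A linear system.* In the notation of (3.4), the elements
$$\sigma_{lk}=F(\mathbf u_l,\boldsymbol\zeta_k)-F(\mathbf u_k,\boldsymbol\zeta_l)\in K_{\mathbb R}$$
form a skew-symmetric matrix. Choose a skew-symmetric matrix $\kappa$ over $O_K$ with $|\kappa_{lk}-\sigma_{lk}|\ll1$. For $\mathbf u\in U$ and $\mathbf c\in K^j$, write $\mathbf z(\mathbf c)=\sum c_k\mathbf z_k$ and define
$$\mathbf y(\mathbf u,\mathbf c)=\mathbf u+2\mathbf z(\mathbf c),\qquad G_l(\mathbf u,\mathbf c)=F\bigl(\mathbf z_l,\mathbf u+\mathbf z(\mathbf c)\bigr)-\sum_k\kappa_{lk}c_k\quad(1\le l\le j).$$
Since $\kappa$ is skew-symmetric and $U$ is totally isotropic,
$$F(\mathbf y,\mathbf y)=4\sum_lc_l\,G_l(\mathbf u,\mathbf c).$$
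Thus the vectors $\mathbf y(\mathbf u,\mathbf c)$ with $G_1=\dots=G_j=0$ form a totally isotropic subspace of $V$.

Consider the linear map
$$\Theta:U\oplus K^j\to V_2\oplus K^j,\qquad\Theta=(\pi\mathbf y,\ G_1,\dots,G_j).$$
It sends $\Omega=(U\cap\Lambda)\oplus O_K^j$ into $O_K^m\oplus O_K^j$. If $\Theta(\mathbf u,\mathbf c)=0$, then $\psi\mathbf z(\mathbf c)=0$, and so $\mathbf c=\mathbf 0$. The kernel of $\Theta$ is therefore
$$I_0=\{\mathbf u\in I:F(\mathbf z_l,\mathbf u)=0\ \text{for all }l\}.$$
It has codimension $j$ in $I$, because the $\varphi\mathbf z_l$ are independent. In particular, $\dim I_0=\dim U-m$.

*Step 2. Solutions at an archimedean place.* We replace $\mathbf u$ by the coordinate $\mathbf u'=\mathbf u+2\sum c_k\mathbf u_k$. This change preserves volume and fixes $I_0$. It gives
$$\mathbf y=\mathbf u'+2\sum_kc_k\boldsymbol\zeta_k,\qquad G_l=F(\boldsymbol\zeta_l,\mathbf u')+\sum_kg_{lk}c_k, \tag{4.1}$$
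where $g_{lk}=F(\boldsymbol\zeta_l,\boldsymbol\zeta_k)+\sigma_{lk}-\kappa_{lk}$. Since every $\lambda_k\gg1$, we have $|g_{lk}|\ll\lambda_l\lambda_k$.

Fix $v\mid\infty$, and decompose orthogonally
$$I_v=I_{0,v}\oplus I_1,\qquad U_v=I_v\oplus U_1 .$$
The map $\pi:U_1\to Y_v$ is an isomorphism of norm at most $1$. If $\Delta_0$ is the absolute value of its determinant, then $\Delta_0\le1$ and the inverse has norm at most $\Delta_0^{-1}$.

In the coordinates $(\mathbf u',\mathbf c)$, the restriction of $\Theta$ to $I_1\oplus U_1\oplus K_v^j$ is block triangular. Its diagonal blocks are
$$\bigl(F(\mathbf z_l,\cdot)\bigr)_l:I_1\to K_v^j,\qquad\pi:U_1\to Y_v,\qquad2\psi\mathbf z:K_v^j\to (V_2/Y)_v .$$
So it is an isomorphism, and its determinant has absolute value
$$J_v=2^j\Delta_0\Delta_\varphi\Delta_\psi\ll E_\varphi E_\psi. \tag{4.2}$$

Given $\mathbf e\in V_{2,v}$, we solve $\Theta=(\mathbf e,\mathbf 0)$ block by block, with $\mathbf u'=\mathbf s+\mathbf t$, $\mathbf s\in I_1$, $\mathbf t\in U_1$. Cramer's rule for the last block gives $|c_k|_v\le\|\mathbf e\|\Delta_\psi^{(k)}/\Delta_\psi$. Hence
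$$\gamma:=\|\mathbf e\|+\sum_k\lambda_k|c_k|_v\le\|\mathbf e\|\,E_\psi/\Delta_\psi .$$
Next, $\pi\mathbf t=\mathbf e-2\sum c_k\pi\boldsymbol\zeta_k$, so $\|\mathbf t\|\ll\gamma/\Delta_0$. Finally, by (4.1), the equations $G_l=0$ prescribe values $F(\mathbf z_l,\mathbf s)$ of absolute value $\ll\lambda_l\gamma/\Delta_0$. A second application of Cramer's rule gives
$$\|\mathbf s\|\ll\frac{\gamma}{\Delta_0}\cdot\frac{E_\varphi}{\Delta_\varphi}.$$
The corresponding vector $\mathbf y$ thus satisfies
$$|\mathbf y|\ll|\mathbf e|\,E_\varphi E_\psi/J_v . \tag{4.3}$$
Here we have cancelled the factor $T$ from the norms on both sides.

*Step 3. A common denominator.* The determinants of the lattices $\Omega$, $I_0\cap\Lambda$ and $O_K^m\oplus O_K^j$ are, up to constants, the $d$-th powers of
$$T^{\dim U}\mathcal H(U),\qquad T^{\dim U-m}\mathcal H(I_0),\qquad T^m .$$
Hence the finite $O_K$-module $C=(O_K^m\oplus O_K^j)/\Theta(\Omega)$ has order
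$$\#C\asymp\Bigl(\frac{\mathcal H(U)}{\mathcal H(I_0)}\Bigr)^d\prod_{v\mid\infty}J_v^{d_v}. \tag{4.4}$$
As $\#C\ge1$, we deduce from (3.7) and (4.2) that
$$\mathcal H(I_0)\ll M. \tag{4.5}$$

The annihilator of $C$ is an ideal of norm at most $\#C$. By (4.4) and Minkowski's theorem, it contains an element $q\ne0$ with
$$|q|_v\ll J_v\,\mathcal H(U)/\mathcal H(I_0)\ll J_v\,\mathcal H(U)\qquad\text{for all }v\mid\infty. \tag{4.6}$$

*Step 4. Integral solutions.* Let $\mathbf e_1,\dots,\mathbf e_m$ be the standard basis of $V_2$. Because $q$ annihilates $C$, each equation $\Theta=(q\mathbf e_i,\mathbf 0)$ has a solution in $\Omega$. By (4.3), (4.6) and (3.7), it also has a solution over $K_{\mathbb R}$ with $|\mathbf y|\ll M$.

These two solutions differ by an element of $I_{0,\mathbb R}$. By (4.5), the lattice $I_0\cap\Lambda$ has covering radius $\ll M$. After translating the integral solution by a vector of this lattice, we obtain
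$$\mathbf y_i=(\mathbf x_i,\ q\mathbf e_i)\in\Lambda,\qquad|\mathbf y_i|\ll M\qquad(1\le i\le m).$$
All the $\mathbf y_i$ lie in the totally isotropic subspace of Step 1. Hence
$$\mathbf x_i^tA\mathbf x_k=q^2\,\mathbf e_i^tB\mathbf e_k\qquad(1\le i,k\le m),$$
and $X=q^{-1}(\mathbf x_1,\dots,\mathbf x_m)$ is the required solution. $\square$

## §5. Proof of Theorem 1.3

The first and last examples below are built on Kneser's form [2]. Subspace versions for quadratic forms appear in [12]. Throughout, $t\ge3$ is an integer and $H\asymp t^2$.

For part (a), let $A$ and $B$ be the matrices of the nonsingular forms
$$-x_1^2+\sum_{i=2}^n(x_i-tx_{i-1})^2,\qquad\qquad2y_1y_2-t^2y_2^2+\sum_{i=3}^my_i^2 .$$
Over $\mathbb Q$ each is the orthogonal sum of a hyperbolic plane and a sum of squares, so (1.1) is solvable.

Suppose that $X$ is a solution and that $qX$ is integral, where $0\ne q\in O_K$. The first two columns $\mathbf a,\mathbf b$ of $qX$ satisfy
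$$\mathbf a^tA\mathbf a=0,\qquad\mathbf a^tA\mathbf b=q^2,\qquad\mathbf b^tA\mathbf b=-t^2q^2 .$$
The form $A$ is positive definite on the hyperplane $x_1=0$, so $a_1\ne0$. Fix a real embedding of $K$ in which $|a_1|\ge1$, and use ordinary absolute values in that embedding. Evaluating $A$ at $\mathbf b-(b_1/a_1)\mathbf a$ gives
$$-t^2q^2-2q^2b_1/a_1\ge0,$$
and so $|b_1|\ge t^2/2$. Since $\mathbf b^tA\mathbf b<0$, we also have $|b_i-tb_{i-1}|\le|b_1|$ for all $i\geq2$. Therefore
$$|b_n|\ge\bigl(t^{n-1}-t^{n-2}-\dots-1\bigr)|b_1|\ge\tfrac14\,t^{n+1}\gg H^{(n+1)/2}.$$

For the anisotropic case, let $g$ be the $n\times n$ matrix with $t$ on the diagonal, $1$ on the superdiagonal and $0$ elsewhere. Take $A=g^tg$ and let $B$ be the identity matrix. Then $g^{-1}$ is a solution, and every solution satisfies $XX^t=A^{-1}$. The upper left entry of $A^{-1}$ is
$$\frac{1+t^2+\dots+t^{2n-2}}{t^{2n}},$$
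a fraction in lowest terms. If $qX$ is integral, then $t^{2n}$ divides $q^2$, and so $|q|\ge t^n\gg H^{n/2}$.

For part (b) we may take $|a|^2=\operatorname{Tr}(a^*a)$. Let $\tau$ be a positive integer, put $l_i(\mathbf x)=x_i-tx_{i-1}$, and define
$$F(\mathbf x,\mathbf y)=\sum_{i=w+1}^Ll_i(\mathbf x)^*l_i(\mathbf y)-\sum_{i=1}^wx_i^*y_i,\qquad Z=\{\mathbf x\in D^{L+1}:x_{L+1}=\tau x_L\}.$$
Then $\mathcal H(Z)\asymp\tau$, and $F$ is nondegenerate on $Z$ with Witt index $w$.

Let $U\subseteq Z$ be totally isotropic of dimension $w$, and consider the maps
$$P\mathbf x=(x_1,\dots,x_w),\qquad P'\mathbf x=\bigl(x_1,\dots,x_{w-1},\ \tau^{-1}t^{w-L}x_{L+1}\bigr).$$
On $U_{\mathbb R}$ we have $\sum_{i=w+1}^L|l_i(\mathbf x)|^2=|P\mathbf x|^2$. So $P$ is injective there, and it maps $U\cap O^{L+1}$ onto a sublattice of finite index in $O^w$. Furthermore,
$$|P'\mathbf x-P\mathbf x|=\Bigl|\sum_{i=w+1}^Lt^{w-i}\,l_i(\mathbf x)\Bigr|\le\tfrac12|P\mathbf x|\qquad(\mathbf x\in U_{\mathbb R}).$$
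Hence $P'(U\cap O^{L+1})$ has determinant $\gg1$.

It follows that the orthogonal projection of $U\cap O^{L+1}$ to the coordinates $1,\dots,w-1,L+1$ has determinant $\gg(\tau t^{L-w})^d$. Orthogonal projection does not increase determinants, so
$$\mathcal H(U)\gg\tau t^{L-w}\asymp H^{(L-w)/2}\,\mathcal H(Z).$$
The parameters $t$ and $\tau$ are independent, so neither exponent in (1.4) can be lowered. When $w=1$, every integral zero $\mathbf x\in Z$ satisfies
$$|\mathbf x|\gg\mathcal H(\mathbf xD)\gg H^{(L-1)/2}\mathcal H(Z),$$
which gives the assertions about (1.5) and (1.6). $\square$

*Remark.* The lower bounds use positivity. We make no claim of optimality for number fields with a complex place, or for forms outside the hypotheses of Theorem 1.3(b).

## References

1. J. W. S. Cassels, *Bounds for the least solutions of homogeneous quadratic equations*, Proc. Cambridge Philos. Soc. **51** (1955), 262–264.
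2. J. W. S. Cassels, *Addendum to the paper "Bounds for the least solutions of homogeneous quadratic equations"*, Proc. Cambridge Philos. Soc. **52** (1956), 604.
3. W. K. Chan, L. Fukshansky, *Small zeros of hermitian forms over a quaternion algebra*, Acta Arith. **142** (2010), 251–266.
4. W. K. Chan, H. Gao, H. Li, *Explicit result on equivalence of rational quadratic forms avoiding primes*, J. Number Theory **225** (2021), 281–293.
5. L. Fukshansky, *Small zeros of quadratic forms with linear conditions*, J. Number Theory **108** (2004), 29–43.
6. H. Li, G. A. Margulis, *Effective estimates on integral quadratic forms: Masser's conjecture, generators of orthogonal groups, and bounds in reduction theory*, Geom. Funct. Anal. **26** (2016), 874–908.
7. D. W. Masser, *How to solve a quadratic equation in rationals*, Bull. London Math. Soc. **30** (1998), 24–28.
8. D. W. Masser, *Search bounds for Diophantine equations*, in: A Panorama of Number Theory or the View from Baker's Garden, Cambridge Univ. Press, 2002, 247–259.
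9. S. Raghavan, *Bounds of minimal solutions of diophantine equations*, Nachr. Akad. Wiss. Göttingen, Math.-Phys. Kl. **9** (1975), 109–114.
10. H. P. Schlickewei, *Kleine Nullstellen homogener quadratischer Gleichungen*, Monatsh. Math. **100** (1985), 35–45.
11. H. P. Schlickewei, W. M. Schmidt, *Quadratic geometry of numbers*, Trans. Amer. Math. Soc. **301** (1987), 679–690.
12. H. P. Schlickewei, W. M. Schmidt, *Quadratic forms which have only large zeros*, Monatsh. Math. **105** (1988), 295–311.
13. J. D. Vaaler, *Small zeros of quadratic forms over number fields*, Trans. Amer. Math. Soc. **302** (1987), 281–296.
14. J. D. Vaaler, *Small zeros of quadratic forms over number fields, II*, Trans. Amer. Math. Soc. **313** (1989), 671–686.
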